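\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Logarithmic growth Newton polygons of $p$-adic differential equations with rational coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S.~Ohkubo showed that the left endpoint of the log-growth Newton polygon can rise under specialization. We prove that this happens for an equation with rational function coefficients exactly when the rank is at least $3$. More precisely, for every prime and every rank, we determine all pairs of special and generic polygons of equations whose coefficients are rapidly approximable by rational functions. These pairs form an explicit convex polytope. Fuchsian systems over $\Q_p(X)$ realize every interior point, and every point whose slopes are at most $1$.
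\end{abstract}

\section{Introduction}

Let
\[
y'=Gy
\]
be a $p$-adic differential system of rank $n$, where $G$ is bounded and analytic on the disc $|X|<1$, and suppose that all its solutions converge on this disc. By a theorem of B.~Dwork \cite{Dwo}, the solutions have logarithmic growth (log-growth) at the boundary. Their orders of growth are the slopes of the special log-growth Newton polygon. The solutions on the generic disc give the generic polygon in the same way.

Dwork asked how the two polygons are related. With a Frobenius structure, the special polygon lies above the generic one and the endpoints agree. This was proved by S.~Ohkubo \cite{Ohk2}, following B.~Chiarellotto and N.~Tsuzuki \cite{CT,CT2}. Y.~Andr\'e \cite{And} considered the problem without a Frobenius structure. He placed the right endpoints at $(n,0)$ and asked whether the left endpoints agree. Ohkubo \cite{Ohk} showed that they need not: for $0<\mu<\lambda\le1$, he found a system of rank $2$ with special slopes $0,\mu$ and generic slopes $0,\lambda$. Its matrix is given by a lacunary power series. The equations of \cite{Dwo} have rational function coefficients, and we know of no earlier answer for them.

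Our purpose is to describe the possible pairs of polygons in that setting and in every rank (Theorem~\ref{thm:main}). We find new inequalities which bound the generic slopes in terms of the special slopes. They hold for rational and for overconvergent coefficients, and they exclude Ohkubo's phenomenon in rank $2$. We then prove that the list of inequalities is complete. In particular, in rank $n\ge3$ there are Fuchsian systems whose generic polygon has $n-1$ times the height of the special one, and this factor is optimal. One question is left open: for some boundary points of the polytope with a slope greater than $1$, we obtain rapidly approximable coefficients but not rational ones.

The inequalities are proved in \S3 by comparing norms at a fixed radius. The examples are constructed in \S4 as $p$-adic limits of Fuchsian systems with rational solutions. Each approximation behaves like a hypergeometric system on a new range of radii.

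\section{Statement of the result}

\begin{notation}
Fix a prime $p$ and an integer $n\ge2$. We write $\log=\log_p$ and $x_+=\max(x,0)$. For a complete valued extension $K$ of $\Q_p$, let $K[[X]]_0$ be the ring of series with bounded coefficients, with the Gauss norm $|\cdot|$. For real $s$, let $|\cdot|_s$ be the Gauss norm of radius $\rho_s=\exp(-p^{-s})$. Vectors and matrices carry the maximum norm. The \emph{order} of $y\ne0$ is $\limsup_{s\to\infty}s^{-1}\log|y|_s$. It is the infimum of the $x$ such that $y$ is of log-growth $x$.

We identify a system with its matrix $G$. Let $Y=Y_G$ be the solution matrix with $Y(0)=1$, and define $G_{[k]}$ by $Y^{(k)}/k!=G_{[k]}Y$. The dual system is $G^\vee=-{}^tG$. For invertible $P$, put
\[
P[G]=P'P^{-1}+PGP^{-1},\qquad \chi(P)=\log(|P|\,|P^{-1}|).
\]
A system over $K[[X]]_0$ is \emph{solvable} if $Y$ converges on $|X|<1$. Its \emph{special slopes} $\mu_1\le\dots\le\mu_n$ are defined by requiring that the solutions of order $\le x$ form a space of dimension $\#\{i:\mu_i\le x\}$.

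Let $\E$ be the completed fraction field of $\Q_p[[t]]_0$. A system $G$ over $\E$ is solvable if $G(t+Z)$ is solvable over $\E[[Z]]_0$. The solution matrix of the latter is $U(t,Z)=\sum_kG_{[k]}(t)Z^k$, and its slopes are the \emph{generic slopes} $\lambda_1\le\dots\le\lambda_n$ of $G$. The two polygons have left endpoints $(0,-\sum\mu_i)$ and $(0,-\sum\lambda_i)$.
\end{notation}

\begin{dfn}
A system $G$ over $\Q_p[[X]]_0$ is \emph{Fuchsian} if it is rational and $G\,dX$ has only simple poles on $\PP^1$. It is \emph{rapidly approximable} if there are matrices $\tilde G_d$ over $\Q_p(X)\cap\Q_p[[X]]_0$, with entries of degree $\le d$, such that $|G-\tilde G_d|=O(d^{-A})$ for every $A$. Rational matrices are rapidly approximable, and so are matrices converging on a disc of radius greater than $1$.
\end{dfn}

\begin{dfn}
Put $\psi(x)=\sum_{r\ge0}(x-r)_+$. Let $\Pi_n$ be the set of pairs of sequences $0\le\mu_1\le\dots\le\mu_n$ and $0=\lambda_1\le\dots\le\lambda_n$ such that
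\begin{align}
&\mu_n\le\lambda_n,\qquad \lambda_{i+1}-\lambda_i\le1&&(1\le i<n),\label{eq:easy}\\
&\psi(\lambda_i-r)\le\mu_{n-i+1}+\dots+\mu_{n-r}&&(0\le r<i\le n).\label{eq:new}
\end{align}
This is a convex polytope with nonempty interior in the space $\R^{2n-1}$ defined by $\lambda_1=0$.
\end{dfn}

\begin{thm}\label{thm:main}
There is a solvable, rapidly approximable system over $\Q_p[[X]]_0$ with special slopes $\mu$ and generic slopes $\lambda$ if and only if $(\mu,\lambda)\in\Pi_n$. The system can be chosen Fuchsian in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda_n\le1$;
\item[(ii)] $(\mu,\lambda)$ is an interior point of $\Pi_n$;
\item[(iii)] $p>4n+1$ and all the slopes are rational.
\end{enumerate}
\end{thm}

\begin{cor}
A solvable system of rank $n$ with rational coefficients satisfies $\sum\lambda_i\le(n-1)\sum\mu_i$, and the constant is optimal. In particular, the special left endpoint can be strictly above the generic one if and only if $n\ge3$. In rank $2$, the slopes that occur are exactly those with
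\[
\lambda_1=0\le\mu_1\le\mu_2\le\lambda_2\le\min(1,\mu_1+\mu_2).
\]
\end{cor}
\begin{proof}
By \eqref{eq:new}, we have $\lambda_n\le\sum\mu_i$. For any $0=\lambda_1\le\dots\le\lambda_n\le1$, case (i) applies with $\mu=(0,\dots,0,\lambda_n)$. It also applies to all of $\Pi_2$.
\end{proof}

\begin{rem}\label{rem:andre}
The relations $\lambda_1=0$ and $\mu_n\le\lambda_n$ are classical \cite{Rob,Chr}, and $\lambda_{i+1}-\lambda_i\le1$ is proved in \cite{Ohk2} when there is a Frobenius structure. The examples of \cite{Ohk} violate \eqref{eq:new}, so they are not rapidly approximable in any basis.

The polytope also contains points with $\sum\mu_i>\sum\lambda_i$. These are incompatible with semicontinuity without a Frobenius structure, in the form quoted in \cite{Ohk} from \cite[Theorem~4.1.1]{And}. We do not use that statement. Remark~\ref{rem:check} verifies one such point directly.
\end{rem}

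We use the following known results.
\begin{itemize}
\item (Dwork--Robba \cite{DR}; see \cite[Chapter 18]{Ked}.) A solvable system over $K[[X]]_0$ satisfies $|G_{[k]}|\le C(k+1)^{n-1}$, where $C$ depends only on $n$, $p$ and an upper bound for $|G|$. Hence solvability passes to the generic disc and to limits, and the solutions of a solvable system of rank one are bounded.
\item (Robba \cite{Rob}; see \cite{CT}.) A solvable system over $\E$ of positive rank has a nonzero bounded solution on the generic disc.
\item (Quantifier elimination, going back to Robinson \cite{Rsn}.) Two algebraically closed, nontrivially valued extensions of a valued field satisfy the same first-order statements with parameters in that field.
\end{itemize}

\section{Inequalities between the slopes}

\subsection{Comparison of norms}

Two ultrametric norms $N_1,N_2$ on a finite-dimensional space $V$ have a common orthogonal basis $(v_i)$ after extension to a spherically complete field. We call the numbers $b_i=\log(N_1(v_i)/N_2(v_i))$, in increasing order, the \emph{exponents} of $N_1$ relative to $N_2$. They are logarithms of singular values (see \cite[\S4.3]{Ked}). They do not change under field extension and obey the min--max principle. Moreover, $p^{-(b_1+\dots+b_i)}$ is the supremum of $N_2/N_1$ on $\bigwedge^iV$.

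Let $V$ be a $K$-space of solutions of a solvable system over $K[[X]]_0$. For a point $x$ in an extension of $K$ with $|x|\le\rho_s$, let $b_i(x)$ be the exponents of $|y|_s$ relative to $|y(x)|$ on $V$. Write $b_i$ for their values at a generic point of radius $\rho_s$. Then $p^{-(b_1+\dots+b_i)}$ is the operator norm, for $|\cdot|_s$, of the map sending an element of $\bigwedge^iV$ to its vector of minors. Therefore
\begin{equation}\label{eq:max}
b_1+\dots+b_i\le b_1(x)+\dots+b_i(x).
\end{equation}

\begin{lem}\label{lem:gap}
For $s\ge2$, we have $b_1=0$ and
\[
b_{i+1}-b_i\le(s+\log|G|)_++O(\log s).
\]
The constant depends only on $n$, $p$ and an upper bound for $|G|$.
\end{lem}
\begin{proof}
The equality is clear. For the inequality, we may assume that $b_{i+1}>0$ and, by induction, that $b_1+\dots+b_i=O(s)$. Extend $K$ to a spherically complete field with value group $\R_{>0}$ containing a generic point. Diagonalizing evaluation at that point gives an orthonormal basis $(y_l)$ of $V$ with $|y_1\wedge\dots\wedge y_l|_s=p^{-(b_1+\dots+b_l)}$ for all $l$.

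Let $\Delta$ be a largest $i\times i$ minor of $(y_1,\dots,y_i)$, with set of rows $I$. Write
\[
y_{i+1}=\sum_{l\le i}c_ly_l+z,\qquad z_I=0.
\]
Then $c_l=u_l/\Delta$ with $u_l$ a minor up to sign, $|c_l|_s\le1$, and $|z|_s=p^{-b_{i+1}}$. Differentiation gives $(\sum c_l'y_l)_I=(Gz)_I$. By Cramer's rule,
\[
|c_l'|_s\le|G|\,p^{b_i-b_{i+1}}.
\]

Let $\kappa$ be the least degree of a dominant term of $\Delta$ for $|\cdot|_s$. Choose $\gamma_l\in K$ so that $u_l-\gamma_l\Delta$ has no term of degree $\kappa$; then $|\gamma_l|\le1$. Since $|y_{i+1}-\sum\gamma_ly_l|_s\ge1>|z|_s$, some $l$ satisfies $|c_l-\gamma_l|_s=1$. Let $\kappa'\ne\kappa$ be the least degree of a dominant term of $u_l-\gamma_l\Delta$. Both this series and $\Delta$ have norm at least $p^{-O(s)}$, and their $k$-th coefficients are $O((k+1)^{n^2})$. Thus $\kappa,\kappa'=O(sp^s)$.

On an annulus just inside the radius $\rho_s$, the logarithmic derivative of $c_l-\gamma_l$ has residue $\kappa'-\kappa$. Hence $|c_l'|_s\ge|\kappa'-\kappa|_p\ge1/O(sp^s)$, which proves the lemma.
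\end{proof}

For a solvable system $G$ over $\E$ and $w\in\E^n$, put $\|w\|_s=|U(t,Z)w|_s\ge|w|$. For a subspace $F$, let $\tau_F(s)$ be the largest exponent of $\|\cdot\|_s$ relative to $|\cdot|$ on $F$, and let $B_F(s)$ be the sum of the exponents. For $F=\E^n$ we write $\tau_G$ and $B_G$. By the Dwork--Robba bound, for any fixed $s^*$, sufficiently close solvable systems have the same norms $\|w\|_s$ for $s\le s^*$. Over $\Q_p[[X]]_0$, the same holds for the norms $|Yv|_s$ with $v\in\Q_p^n$.

A subspace $F$ is \emph{horizontal} if it is stable under $d/dt-G$. After permuting the coordinates, such an $F$ is the graph of a matrix $\Theta$ with $|\Theta|\le1$. Projection identifies $F$, together with both norms, with the system $G_{11}+G_{12}\Theta$, whose norm is at most $|G|$.

Let $z$ be generic of radius $\rho_s$. We have $U(t,z+Z)=U(t+z,Z)U(t,z)$, and $g(t)\mapsto g(t+z)$ is isometric. So the exponents at $Z=z$ equal those at $Z=0$. Consequently, \emph{Lemma~\ref{lem:gap} holds for the exponents of $\|\cdot\|_s$ on any horizontal subspace.}

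\begin{lem}\label{lem:dual}
Let $F$ be horizontal of dimension $l$, and regard its annihilator $F^\perp$ as a horizontal subspace for $G^\vee$. Then $B_F+B_{G^\vee}\le l\tau_G+B_{F^\perp}$.
\end{lem}
\begin{proof}
Let $\|\cdot\|_s^*$ be the norm dual to $\|\cdot\|_s$. The norm attached to $G^\vee$ is $\xi\mapsto|\xi U(t,z)^{-1}|$. Since $\|U(t,z)^{-1}v\|_s\le p^{\tau_G(s)}|v|$, this norm is at most $p^{\tau_G(s)}\|\xi\|_s^*$. On the quotient by $F^\perp$, the sums of the exponents of the two norms are $B_{G^\vee}-B_{F^\perp}$ and $-B_F$.
\end{proof}

\subsection{Proof of the inequalities}

Let $G$ be solvable and rapidly approximable. Robba's theorem gives $\lambda_1=0$, and $Y=\sum G_{[k]}(0)X^k$ gives $\mu_n\le\lambda_n$.

Suppose that $\lambda_{i-1}<\lambda_i$. Let $F$ be the space of $w$ such that $Uw$ has order $\le\lambda_{i-1}$. It is horizontal, because $(\partial_t-\partial_Z)(Uw)=U(w'-Gw)$. By Robba's theorem, there is $w\notin F$ whose image gives a bounded solution of the quotient system. In a basis adapted to $F$, the first block of $Uw$ is the sum of a solution for $F$ and
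\[
\int_0^ZU_F(t+u,Z-u)g(u)\,du,
\]
where $U_F$ is the solution matrix for $F$ and $g$ is bounded. For every $\epsilon>0$, the terms of total degree $k$ in the integrand have coefficients $O(k^{\lambda_{i-1}+\epsilon})$. Thus $\lambda_i\le\lambda_{i-1}+1$, and \eqref{eq:easy} follows.

Since $\lambda_i\le i-1$, it suffices to prove \eqref{eq:new} for these indices $i$. We will use the following property of $V=F+\E w$. It contains a solution of order at least $\lambda_i$, while the solution of $\bigwedge^iG$ given by $\bigwedge^iV$ is bounded. Indeed, the latter is the product of a solution of the rank one system $\bigwedge^{i-1}F$ and a bounded solution of the quotient. We transfer this property to the special disc.

\medskip\noindent\emph{Step 1: approximation.}
Choose a nondecreasing function $d(s)=p^{o(s)}$ with $|G-\tilde G_{d(s)}|^{1/s}\to0$. Define $s'=s+o(s)$ by $p^{s'}=s^2p^sd(s)$. Call a sequence $(g_s)$ in $\Q_p[[t]]_0$ \emph{tame} if $|g_s|\le p^{O(s)}$ and there are rational $\tilde g_s\in\Q_p[[t]]_0$ of degree $O(p^{s'})$ with $|g_s-\tilde g_s|^{1/s}\to0$. Tame sequences form a ring. As $\tilde g_s$ has no pole in the open unit disc, there is $c>0$ with
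\begin{equation}\label{eq:tame}
c|\tilde g_s|\le|\tilde g_s|_{s'}\le|\tilde g_s|.
\end{equation}

The entries of $G_{[k]}$, for $k=k(s)\le s^2p^s$, are tame. To see this, put $\tilde G=\tilde G_{d(s)}$. Then $\tilde G_{[k]}$ has degree $O(kd(s))$. The matrix $M=U^{-1}\tilde U$ satisfies
\[
M=1+\int_0^ZU^{-1}(\tilde G-G)(t+Z)\,UM\,dZ.
\]
Modulo $Z^{k+1}$, integration and $U^{\pm1}$ have norm at most $p^{O(s)}$. Hence $|G_{[k]}-\tilde G_{[k]}|\le p^{O(s)}|G-\tilde G|$. The same applies to $\bigwedge^iG$.

\medskip\noindent\emph{Step 2: choice of radii.}
The function $B=B_G+B_{\wedge^iG}$ is nondecreasing and $O(s)$. Take $s_k\to\infty$ with $\log\|w\|_{s_k}\ge(\lambda_i-o(1))s_k$, and let $h_k=o(s_k)$ be the value of $s'-s$ at $2s_k$. Consider $\lfloor(s_k/h_k)^{1/2}\rfloor$ consecutive intervals of length $h_k$ starting at $s_k$. On one of them, $B$ increases by $o(s_k)$. We may therefore restrict $s$ to a sequence along which
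\[
\log\|w\|_s\ge\lambda_is-o(s),\qquad B(s')-B(s)=o(s).
\]

Give the rows of $G_{[k]}$ the weight $\rho_s^k$. Only $k\le s^2p^s$ contribute to $\|\cdot\|_s$ when $s$ is large. Choose $n$ of these rows with largest weighted determinant, and multiply each by a power of $p$ whose norm approximates its weight. We obtain a tame matrix $A_s$ such that $|A_sv|$ and $\|v\|_s$ agree up to bounded factors. Moreover,
\[
|G_{[k]}A_s^{-1}|\,\rho_{s'}^k\le p^{B_G(s')-B_G(s)+O(1)}=p^{o(s)}\quad\text{for all }k.
\]
Apply \eqref{eq:tame} to $\det A_s$ and use $|\cdot|_{s'}\le|\cdot|$ for the numerators. The same bound then holds at a generic point $x_s$ of radius $\rho_{s'}$. Thus, over any extension field containing $x_s$, all solutions $y$ of $G$ on the special disc satisfy
\begin{equation}\label{eq:compare}
|y|_{s'}=p^{o(s)}|A_s(x_s)y(x_s)|
\end{equation}
uniformly. Let $\hat A_s$ be the corresponding matrix for $\bigwedge^iG$.

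\medskip\noindent\emph{Step 3: transfer.}
Fix a nonprincipal ultrafilter on our sequence. Given algebraically closed valued extensions $K_s$ of $\Q_p$, consider the sequences $(g_s)$ with $|g_s|\le p^{O(s)}$, and the seminorm $\lim|g_s|^{1/s}$ along the ultrafilter. The quotient by its kernel is an algebraically closed, nontrivially valued field. Let $\Omega_1$ be the field obtained from an algebraic closure of $\E$. Let $\Omega_2$ be the field obtained from complete algebraically closed fields $K_s$ containing $x_s$. By \eqref{eq:tame}, the tame sequences generate a common valued subfield of $\Omega_1$ and $\Omega_2$. It contains $\gamma=(p^{-\lfloor\lambda_is\rfloor})$ and the entries of $A=(A_s)$ and $\hat A=(\hat A_s)$.

The following first-order statement holds in $\Omega_1$: there are $v_1,\dots,v_i$ such that
\[
\omega=v_1\wedge\dots\wedge v_i\ne0,\qquad|\hat A\omega|\le|\omega|,\qquad|Av_i|\ge|\gamma|\,|v_i|.
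\]
It therefore holds in $\Omega_2$. Lift the vectors and use them as initial values at $x_s$. By \eqref{eq:compare}, along a subsequence we obtain $i$-dimensional $K_s$-spaces $V_s$ of solutions whose exponents at the radius $\rho_{s'}$ satisfy
\[
b_i(x_s)\ge\lambda_is-o(s),\qquad\sum_{l\le i}b_l(x_s)\le\sum_{l\le i}b_l+o(s).
\]

By \eqref{eq:max} for $i-1$, we get $b_i\ge\lambda_is-o(s)$. Lemma~\ref{lem:gap} and \eqref{eq:max} now give
\[
\psi(\lambda_i-r)s-o(s)\le b_1+\dots+b_{i-r}\le b_1(0)+\dots+b_{i-r}(0).
\]
Finally, $V_s$ meets the $K_s$-span of the solutions of order $\le\mu_{n-i+l}$ in dimension at least $l$. Hence $b_l(0)\le\mu_{n-i+l}s+o(s)$, and \eqref{eq:new} follows.\qed

\section{Construction of $p$-adic differential equations}

We call a Fuchsian system over $\Q_p[[X]]_0$ \emph{trivial} if its solution matrix lies in $\GL_n(\Q_p(X))$. For $m$ prime to $p$, put $\Sigma_m=\{x:x^m=1\}\cup\{\infty\}$.

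\subsection{Hypergeometric systems}

For $j\ge2$ and $0\le\theta\le j-1$, let $C_j(\theta)\subset\R^j$ be the convex hull of the permutations of $(\theta,(\theta-1)_+,\dots,(\theta-j+1)_+)$. We write $\pm\eta$ for a number in $[-\eta,\eta]$.

\begin{prop}\label{prop:hyp}
Let $a\in C_j(\theta)$ and $\eta>0$. There are positive integers $m,T$ with $p\nmid m$ such that, for all large multiples $W<L$ of $T$, there is a trivial system $E=E_{W,L}$ of rank $j$ with poles in $\Sigma_m$ and $|E|=O(p^{-W})$ having the following properties. Put $\sigma=(\min(s,L)-W)_+$. All error terms are uniform in $W$, $L$ and $s\ge0$.
\begin{enumerate}
\item[(a)] The columns $y_i$ of $Y_E$ are orthogonal for $|\cdot|_s$, and $\log|y_i|_s=(a_i\pm\eta)\sigma+O(1)$.
\item[(b)] $\tau_E(s)=(\theta\pm\eta)\sigma+O(1)$.
\item[(c)] $B_E(s)\ge(\psi(\theta)-\eta)\sigma-O(1)$ and $B_{E^\vee}(s)\ge(j\theta-\psi(\theta)-\eta)\sigma-O(1)$.
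\item[(d)] Each of $\log|y_i|_s$ and $\tau_E(s)$ has the form $\varphi(\min(s,L))+O(1)$, where $\varphi$ is independent of $L$ and varies by $O(1)$ on intervals of length $1$.
\end{enumerate}
We can take $m$ independent of $\eta$ if $\theta\le1$, or if $p>4j+1$ and $a,\theta$ are rational.
\end{prop}

The proof counts digits in hypergeometric coefficients, a method due to Dwork and Christol (see \cite{Chr2}).

\begin{proof}
\emph{Step 1: the system.} Let $\beta_1,\dots,\beta_j\in m^{-1}\Z$ be distinct, with differences less than $1$. Let $d_1,\dots,d_j$ be nonzero integers divisible by a high power of $p$, and put $\alpha_l=\beta_l+d_l$. Define
\begin{equation}\label{eq:hyp}
E_{li}=-\frac{m\,d_lX^{e(l,i)}}{1-X^m},
\end{equation}
where $0\le e(l,i)<m$ and $e(l,i)\equiv m(\beta_i-\beta_l)-1\pmod m$.

For this step, number the indices so that $\beta_1>\dots>\beta_j$. The $l$-th entry of $y_i$ has the form $\sum_kv(k,l)X^{m(k-\beta_l)}$ with $k\in\beta_i+\Z$. These supports show that the $y_i$ are orthogonal. Order the pairs $(k,l)$ lexicographically, which is the order of the exponents of $X$. The first coefficient is $v(\beta_i,i)=1$, and the equation reads
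\[
(k-\beta_l)v(k,l)=-d_l\sum_{(k',l')<(k,l)}v(k',l').
\]
So each new term multiplies the partial sum of the coefficients by $(k-\alpha_l)/(k-\beta_l)$. For given $k$, at most one of these factors is not a unit. By the ultrametric inequality, $|y_i|_s$ therefore equals $\max_N|c_i(N)|\rho_s^{mN}$ up to bounded factors, where
\[
c_i(N)=\prod_{k=1}^N\prod_{l=1}^j\frac{\beta_i+k-\alpha_l}{\beta_i+k-\beta_l}.
\]
If all $d_l>0$, then $y_i$ is a polynomial of degree $O(d_i)$, so $E$ is trivial.

Conjugation by $\mathrm{diag}(d_l)$ turns $E^\vee$ into \eqref{eq:hyp} with parameters $(-\beta,-d)$. When the $|d_l|$ are comparable, the same description therefore applies to the rows $y_i^\vee$ of $Y_E^{-1}$, with $k$ replaced by $-k$ in each factor of $c_i(N)$. Call the resulting product $c_i^\vee(N)$.

For $\kappa\in\Z_p$, let $\langle\kappa\rangle_\nu\in[0,p^\nu)$ be its residue modulo $p^\nu$, and put
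\[
H_\nu(\kappa)=\#\{l:\langle\beta_l\rangle_\nu\le\langle\kappa\rangle_\nu\}-\#\{l:\langle\alpha_l\rangle_\nu\le\langle\kappa\rangle_\nu\}.
\]
Counting the factors divisible by $p^\nu$ gives
\begin{equation}\label{eq:digits}
\begin{aligned}
\log|c_i(N)|&=\sum_{\nu\ge1}\bigl(H_\nu(\beta_i+N)-H_\nu(\beta_i)\bigr),\\
\log|c_i^\vee(N)|&=\sum_{\nu\ge1}\bigl(H_\nu(\beta_i-1)-H_\nu(\beta_i-1-N)\bigr).
\end{aligned}
\end{equation}

\emph{Step 2: the parameters.} A \emph{type} is a pair $(r,h)$, where $r\in\{\lfloor\theta\rfloor,\lceil\theta\rceil\}$ and $h\in\Z^j$ is a permutation of $(r,r-1,\dots,1,0,\dots,0)$. The pair $(\theta,a)$ is a convex combination of types. Divide the digit positions $[0,T)$ into long blocks, one for each type that occurs, with lengths nearly proportional to the weights. Repeat this pattern with period $T$.

We will choose the parameters so that $0<d_l<2p^L$, $p^W\mid d_l$, $v_p(d_l)=W+O(1)$, and the following holds with a constant $c$ independent of the block lengths.
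\begin{quote}
$(*)$ Let $[u,u')\subset[W,L)$ be a block of type $(r,h)$. For $u+c\le\nu\le u'$,
\[
\max H_\nu-H_\nu(\beta_i)=h_i,\qquad H_\nu(\beta_i-1)-\min H_\nu=r-h_i.
\]
Some choice of the digits of $\kappa$ in the block maximizes $H_\nu(\kappa)$ for all these $\nu$, whatever the other digits are. The same is true for the minimum.
\end{quote}

In general, attach to a block of type $(r,h)$ the following word in the $2j$ letters $\alpha_l,\beta_l$. It begins with $r+1$ of the $\alpha$'s. Next come $r+1$ letters $\beta_l$, with $h_l=r,r-1,\dots,0$ in this order. The remaining letters alternate $\alpha\beta\alpha\beta\cdots$. Let $A_{l,u}$ and $B_{l,u}$ be twice the positions of $\alpha_l$ and $\beta_l$ in the word of the block starting at $u$. Summing over the starting points of blocks, put
\[
\beta_l=\sum_uB_{l,u}p^u,\qquad d_l=p^L+\sum_{W\le u<L}(A_{l,u}-B_{l,u})p^u.
\]
The $\beta_l$ are distinct rational numbers in $(-1,0)$ with common denominator $m=p^T-1$. Take $p^c>4j+1$. For $u+c\le\nu\le u'$, the residues of the $\alpha_l,\beta_l$ are ordered as in the word. Thus $H_\nu(\beta_i)=-h_i$ and $H_\nu(\beta_i-1)=-h_i-1$. The maximum $0$ and the minimum $-r-1$ are attained when the digits of $\kappa$ in the block represent $1$ and $2r+3$ respectively. This proves $(*)$.

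When $\theta\le1$, we instead take $m=pj+1$, $\beta_l=-l/m$ and
\[
d_l=p^L+\sum_{W\le u<L}4(-1)^{h_l}p^u,
\]
where $(r,h)$ is the type of the block starting at $u$. Take $p^c\ge20m$. For $u+c\le\nu\le u'$, the numbers $\langle\beta_l\rangle_\nu$ are at distance at least $19p^u$ from each other and from $0$ and $p^\nu$. The difference $\langle\alpha_l\rangle_\nu-\langle\beta_l\rangle_\nu$ has sign $(-1)^{h_l}$ and size between $3p^u$ and $5p^u$. Hence $\max H_\nu=1$, $\min H_\nu=-r$ and $H_\nu(\beta_i)=1-h_i$. For the maximum, use the digits of $\beta_l+2p^u$ with $h_l=0$. For the minimum, use those of $\beta_l-2p^u$ with $h_l=r$. This again proves $(*)$.

\emph{Step 3: the special norms.} Put
\[
\varphi_i(s)=\max_\kappa\sum_{\nu\le s}\bigl(H_\nu(\kappa)-H_\nu(\beta_i)\bigr),\quad
\varphi_i^\vee(s)=\max_\kappa\sum_{\nu\le s}\bigl(H_\nu(\beta_i-1)-H_\nu(\kappa)\bigr).
\]
These functions vary by at most $2j$ on intervals of length $1$. They vanish for $s\le W$, and for $s\le L$ they do not depend on $L$. If the blocks are long enough and their proportions accurate enough, $(*)$ gives
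\[
\varphi_i(s)=(a_i\pm\eta/j)\sigma+O(1),\qquad\varphi_i^\vee(s)=(\theta-a_i\pm\eta/j)\sigma+O(1)\qquad(s\le L).
\]
If $p>4j+1$ and $a,\theta$ are rational, we can take $c=1$ and exact proportions in the general construction. Then one choice works for every $\eta$.

There is $c'>0$ such that, for $\nu\le L$, no $\alpha_l-\beta_i$ is congruent modulo $p^\nu$ to a nonzero integer in $(-c'p^\nu,c'p^\nu)$. For $\nu\le W$, this holds because $\beta_l-\beta_i$ is zero or a fixed nonintegral rational number. At the ends of the later blocks, it follows from the description of the residues. The other $\nu$ follow because blocks have length at most $T$. The corresponding assertion for $\beta_l-\beta_i$ holds for every $\nu$.

Thus, for $N<c'p^s$, the terms of \eqref{eq:digits} with $\nu\ge s$ are nonpositive, and they vanish if $s\le L$. Hence $\log\max_{N<p^s}|c_i(N)|\le\varphi_i(s)+O(1)$, with equality for $s\le L$, and likewise for $c_i^\vee$. The weights $\rho_s^{mN}$ decrease exponentially in $N/p^s$, so
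\[
\log|y_i|_s=\varphi_i(\min(s,L))+O(1),\qquad\log|y_i^\vee|_s=\varphi_i^\vee(\min(s,L))+O(1).
\]
For $s>L$, we have used that the entries of $Y_E^{\pm1}$ are rational of degree $O(p^L)$, with no pole in the open unit disc. This proves (a).

\emph{Step 4: the generic norms.} Consider the identity
\[
\sum_iy_i(X)\,y_i^\vee(X')=\sum_kE_{[k]}(X')(X-X')^k.
\]
The summands on the left have disjoint supports. Taking norms on the bidisc of radius $\rho_s$ gives $\max_i|y_i|_s|y_i^\vee|_s=\max_k|E_{[k]}|_s\rho_s^k$. Since $(1-X^m)^kE_{[k]}$ is a polynomial of degree at most $mk$, the logarithm of the right side lies between $\tau_E(s-\log(m+1))$ and $\tau_E(s)$. This proves (b) and (d).

Finally, $p^{B_E(s)}$ is the largest weighted $j\times j$ minor formed from rows of the $E_{[k]}$. Evaluating at $0$ gives $B_E(s)\ge\sum_i\log|y_i|_s$, and similarly for $E^\vee$. As $\sum a_i=\psi(\theta)$, we obtain (c).
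\end{proof}

\begin{rem}\label{rem:check}
Take $j=2$ in \eqref{eq:hyp}, fix $\beta$, and let $d$ range over a small ball about $0$ in $\Z_p^2$. These systems are limits of trivial ones, so they are solvable. For integers $d_1<0<d_2$, the product $c_1(N)$ is a rational function of $N$ with a pole at $\beta_2-\beta_1\in\Z_p\setminus\Z$. Thus $y_1$ has order $1$. For the opposite signs, $y_2$ has order $1$. Both sets of parameters are dense, and having order $\ge1$ is a $G_\delta$ condition. By Baire's theorem and orthogonality, some $d$ gives $\mu=(1,1)$, and then $\lambda=(0,1)$. This is the verification announced in Remark~\ref{rem:andre}.
\end{rem}

\begin{lem}\label{lem:sub}
Let $E$ be as in Proposition~\ref{prop:hyp} and let $s^*\ge L$. Let $G$ be a solvable system over $\E$ sufficiently close to $E$, and $F$ a horizontal subspace of codimension $r<j$. Then
\[
\tau_F(s)\le\bigl((\theta-r)_++4j\eta\bigr)\sigma+O(\log s)\qquad(2\le s\le s^*),
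\]
with a constant independent of $W,L,s^*$.
\end{lem}
\begin{proof}
We may assume that $|G|=|E|$, and that $G,G^\vee$ have the same norms as $E,E^\vee$ for $s\le s^*$. We first treat $s\le L$. By Lemma~\ref{lem:gap}, successive exponents on a horizontal subspace differ by at most some $\sigma'=\sigma+O(\log s)$, with $\sigma'>\sigma$.

By (b), the exponents on $F^\perp$ are also at most $(\theta+\eta)\sigma+O(1)$. Indeed, the proof of Lemma~\ref{lem:dual} gives $\tau_{G^\vee}\le\tau_G$. Since $\sum_{q<r}\min(q,\theta)=r\theta-\psi(\theta)+\psi(\theta-r)$, Lemma~\ref{lem:dual} with (b) and (c) gives
\[
B_F(s)\le\bigl(\psi(\theta-r)+(j+1)\eta\bigr)\sigma+O(\log s).
\]
On the other hand, $B_F(s)\ge\sigma'\psi(\tau_F(s)/\sigma')$. As $\psi(x)-\psi(y)\ge x-y$ for $x\ge y\ge0$, the assertion follows with $j+1$ in place of $4j$.

For $s>L$, we have $\tau_F(s)\le\tau_F(L)+B_G(s)-B_G(L)$. Lemma~\ref{lem:dual} for the whole space, with (b) and (c), gives $B_G(s)-B_G(L)\le(j+2)\eta\sigma+O(1)$.
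\end{proof}

\subsection{Gluing of Fuchsian systems}

We now show that a sufficiently small trivial system can be moved close to a given one, by a pull-back and a change of basis, with control of the poles.

Let $S\subset\PP^1(\overline{\Q}_p)$ be finite, Galois stable and disjoint from the open unit disc. Let $\mathrm{Fl}(S)$ be the compact space of Galois equivariant families $\Phi=(\Phi_c)_{c\in S}$ of complete flags in $\overline{\Q}_p^{\,n}$. A flag is \emph{adapted} to a trivial system $G$ at $c$ if it refines the filtration by the order of vanishing of $Y_Gv$ at $c$. Equivalently, in a local parameter $z$,
\[
Y_G=Hz^wC^{-1}.
\]
Here $H$ is holomorphic and invertible at $c$, $w=\mathrm{diag}(w_1\ge\dots\ge w_n)$ is integral, and the columns of the constant matrix $C$ define the flag. To see that $H$ is invertible, note that leading coefficients of solutions of different orders lie in different eigenspaces of the residue. If $G$ has no pole at $c$, every flag is adapted.

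The next lemma is a form of the classical Schlesinger transformation.

\begin{lem}\label{lem:schl}
Let $G$ be trivial with poles in $S$, and let $\Phi\in\mathrm{Fl}(S)$ be adapted to $G$. Let $E$ be trivial with poles in $S$, with residues preserving the flags of some $\Phi'\in\mathrm{Fl}(S)$. If $(E,\Phi')$ is close to $(0,\Phi)$, there is $P\in\GL_n(\Q_p(X))$, regular and invertible outside $S$, such that $P(0)=1$ and $P[E]$ is trivial with poles in $S$. We have $P\to Y_G$ as $(E,\Phi')\to(0,\Phi)$. Moreover:
\begin{enumerate}
\item[(a)] If $E$ has no pole at $c$, then $Y_E(c)^{-1}\Phi_c'$ is adapted to $P[E]$ at $c$.
\item[(b)] If $E$ is a scalar function times a constant idempotent $\pi$ preserving $\Phi'_c$, then some $\pi$-stable flag is adapted to $P[E]$ at $c$.
\end{enumerate}
\end{lem}
\begin{proof}
We make all local choices Galois equivariantly. At $c$, take $w,C$ as above and $N>w_1-w_n$. Let $E_c$ be the residue of $E\,dX$. As $E$ is small, $k-\mathrm{ad}\,E_c$ is invertible for $1\le k\le N$. So there is a unique polynomial matrix $U_c=1+O(z)$ of degree $\le N$ such that $U_c^{-1}$ transforms $E\,dX$ into $(E_c/z+O(z^N))\,dz$. It tends to $1$ as $E\to0$.

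Choose $C'$ close to $C$ defining $\Phi'_c$, and put $T_c=z^wC'^{-1}U_c^{-1}$. Since $C'^{-1}E_cC'$ is upper triangular, $T_c[E]\,dX$ has at most a simple pole. Any other basis of the flag changes $T_c$ by a holomorphic invertible left factor.

Consider the rational row vectors $v$, regular outside $S$, such that each $vT_c^{-1}$ is holomorphic at $c$. They are the sections of a vector bundle of rank $n$. Its degree is $0$, because $\sum_c\mathrm{ord}_c\det Y_G=0$. So they form a space of dimension at least $n$. This space is the kernel of a linear map which is defined on a fixed finite-dimensional space and depends continuously on $(E,C')$. For $(0,C)$, it is spanned by the rows of $Y_G$, and evaluation at $0$ is injective on it. Evaluation at $0$ is therefore bijective nearby, with a continuously varying inverse.

This defines $P$, with $P(0)=1$ and $P\to Y_G$. Counting the zeros and poles of $\det P$ shows that $P$ is invertible outside $S$ and that $PT_c^{-1}$ is invertible at $c$. Hence $P[E]$ is Fuchsian, with solution matrix $PY_E$.

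In (a), we have $U_c^{-1}Y_E=(1+O(z^N))Y_E(c)$. In (b), we have $U_c^{-1}Y_E=(1+O(z^N))z^{E_c}D$ with $D$ constant and commuting with $\pi$, and we may take the columns of $C'$ to be eigenvectors of $\pi$. Substituting in $T_cY_E$ proves both assertions.
\end{proof}

Call a finite Galois stable subset of $\PP^1(\Q_p^{\mathrm{ur}})$ \emph{good} if its points have distinct nonzero reductions. For a power $Q>1$ of $p$, put
\[
f_Q=\frac{X-X^Q}{1+X^p(X-X^Q)}\in X+X^2\Z_p[[X]].
\]
This map has good reduction. Its zeros are $\infty$ and the Teichm\"uller lifts of the elements of $\F_Q$. Modulo $p$ we have $(1/f_Q)'=-(X-X^Q)^{-2}$, so the reduction is \'etale over $\PP^1\setminus\{0\}$. Therefore, if $\Sigma$ is good, then $f_Q^{-1}(\Sigma)$ is good and its reduction avoids $\PP^1(\F_Q)$.

The map $f_Q$ induces isometric automorphisms of $\Q_p[[X]]_0$ and $\E$, and it preserves radii on the special and generic discs. So the pull-back $f_Q^*E=f_Q'\cdot E(f_Q)$ preserves all the norms considered above.

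We fix some auxiliary data. Let $e_{il}$ be the matrix units, and consider the idempotents
\[
e_{11},\qquad e_{11}+e_{1i},\qquad e_{11}+e_{i1}\qquad(2\le i\le n).
\]
We attach to them nonconstant functions $h\in\Q_p(X)$ of the form $\prod(1-\zeta X)^{n_\zeta}$, where the $\zeta$ are roots of unity of order prime to $p$. To $e_{11}$ we attach the two functions $h_0,h_1$ with reductions $1-X$ and $1+X-X^2$. To each other idempotent we attach one function, so that functions attached to different idempotents have no zero or pole in common on $\PP^1$. Let $S_0$ be the set of all their zeros and poles. Choose $Q_0$ so that $S_0$ reduces into $\PP^1(\F_{Q_0})$, and put $D=Q_0-1$.

Choose a power $Q$ of $Q_0$ such that, on $\overline{\F}_p\setminus\F_Q$, no $\bar h^D$ takes the value $1$ and the map $(\bar h_0^D,\bar h_1^D)$ is injective. This is possible. Indeed, in the coordinate $x=1-X$, two distinct points with the same image are $x$ and $\zeta x$ with
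\[
1+\zeta x-\zeta^2x^2=\zeta'(1+x-x^2),\qquad\zeta^D=\zeta'^D=1,\quad\zeta\ne1,
\]
and these equations have finitely many solutions. Put $f=f_Q$, so that $f(S_0)=\{0\}$.

A trivial system is \emph{admissible} if, at each point of $S_0$, it has an adapted flag which is stable under the idempotent attached to that point. The zero system is admissible.

\begin{prop}\label{prop:glue}
Let $G$ be admissible, $\Sigma$ good and $\delta>0$. There is $\delta'>0$ with the following property. For every trivial $E$ with poles in $\Sigma$ and $|E|<\delta'$, there is $P\in\GL_n(\Q_p[[X]]_0)$ with $P(0)=1$ and $\chi(P)=\chi(Y_G)$ such that $P[f^*E]$ is admissible and $|P[f^*E]-G|<\delta$. The poles of $P[f^*E]$ lie in the union $S$ of $S_0$, $f^{-1}(\Sigma)$ and the poles of $G$.
\end{prop}
\begin{proof}
Put $S_1=f^{-1}(\Sigma)$. Consider the admissible systems $G'$ with poles in $S$, $|G'-G|<\delta$ and $\chi(Y_{G'})=\chi(Y_G)$. Let $\mathcal F\subset\mathrm{Fl}(S_1)$ be the set of families adapted to some such $G'$. It is nonempty, and it is open by Lemma~\ref{lem:schl} with $E=0$. We claim that $\mathcal F=\mathrm{Fl}(S_1)$.

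Let $R$ be the ring of Galois equivariant maps from $S_1$ to the integers of $\Q_p^{\mathrm{ur}}$. For $h$ attached to $\pi$, define $u_h\in R$ by the Teichm\"uller lifts $u_h(c)=[\bar h(\bar c)]^D$. Put $g_h=1+(u_h-1)\pi\in\GL_n(R)$. The trivial systems $E_\nu=Dp^{\nu!}(h'/h)\pi$ tend to $0$, and their solution matrices are
\[
Y_\nu=1+(h^{Dp^{\nu!}}-1)\pi\in\GL_n(\Z_p[[X]]).
\]
We have $Y_\nu(c)\to g_h(c)$ on $S_1$, and $Y_\nu(c)\to1$ at the points of $S_0$ attached to other idempotents.

Take $G'$ as above, with an adapted family $\Phi\in\mathrm{Fl}(S)$ that shows its admissibility. Put $\Phi_c'=Y_\nu(c)g_h(c)^{-1}\Phi_c$ on $S_1$. Put $\Phi'_c=Y_\nu(c)\Phi_c$ at the points attached to other idempotents, and $\Phi'_c=\Phi_c$ elsewhere. For large $\nu$, Lemma~\ref{lem:schl} applied to $(E_\nu,\Phi')$ gives another system of the same kind, to which $g_h^{-1}\Phi$ is adapted on $S_1$. The $g_h$ have finite order, so $\mathcal F$ is stable under the group $\Gamma$ that they generate.

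For $h$ attached to $e_{11}+e_{1i}$, we have
\[
g_{h_0}g_hg_{h_0}^{-1}g_h^{-1}=1+(u_{h_0}-1)(u_h-1)e_{1i},
\]
and the coefficient of $e_{1i}$ is a unit of $R$. The functions $u_{h_0},u_{h_1}$ separate the points of $S_1$ modulo $p$, so they generate the $\Z_p$-algebra $R$. Conjugating by $g_{h_0},g_{h_1}$ and taking products, we see that the closure of $\Gamma$ contains $1+Re_{1i}$. Likewise it contains $1+Re_{i1}$. Hence it contains $\mathrm{SL}_n(R)$, which is transitive on $\mathrm{Fl}(S_1)$. Every $\Gamma$-orbit is thus dense and meets $\mathcal F$, which proves the claim.

By compactness, $\mathrm{Fl}(S_1)$ is covered by finitely many of the neighborhoods given by Lemma~\ref{lem:schl} for systems $G'$ as above. Choose $\delta'$ small enough for all of them. The residues of $f^*E$ have integer eigenvalues, so they preserve some family in $\mathrm{Fl}(S_1)$. Apply the lemma to $f^*E$ and a corresponding $G'$, leaving the flags outside $S_1$ unchanged. Since $Y_{f^*E}=1$ on $S_0$, the result is admissible.
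\end{proof}

\subsection{Control of the horizontal flags}

Two complete flags of $\E^n$ are \emph{within $\delta$} of each other, for $\delta<1$, if one is carried to the other by a matrix $g$ with $|g-1|\le\delta$. A flag is horizontal if all its members are.

\begin{lem}\label{lem:flag}
For each $m$ prime to $p$, there is a good set $\Sigma(m)$ with the following property. Let $E$ be trivial of rank $n$ with poles in $\Sigma_m$, let $\Psi$ be a complete flag of $\Q_p^n$, and let $0<\eta,\delta<1$. Then there is a trivial $\tilde E$ with poles in $\Sigma(m)$ and $|\tilde E-E|<\delta$ such that:
\begin{enumerate}
\item[(a)] $\tau_{\tilde E}(s)\le\eta s+\chi(Y_E)+C_0\log s$ for $s\ge2$, where $C_0$ depends only on $n$ and $p$.
\item[(b)] Every horizontal complete flag of every solvable system over $\E$ sufficiently close to $\tilde E$ is within $\delta$ of $Y_E(t)\Psi$.
\end{enumerate}
\end{lem}
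\begin{proof}
Apply Proposition~\ref{prop:hyp} with $j=n$, $\theta=n-1$, $a=(0,1,\dots,n-1)$ and accuracy $1/4$, obtaining integers $m',T$. Let $Q'>1$ be a power of $p$ with $Q'\equiv1\pmod m$. The disjoint union $\Sigma(m)=\Sigma_m\cup f_{Q'}^{-1}(\Sigma_{m'})$ is good. Put
\[
\sigma=T\lfloor\eta W/(nT)\rfloor,\qquad L=W+\sigma,\qquad\Lambda_W=f_{Q'}^*E_{W,L}.
\]

Let $v_1,\dots,v_n$ be a basis of $\E^n$ which is orthonormal for $|\cdot|$ and orthogonal for the norm $\|\cdot\|_L$ of $\Lambda_W$, with exponents $b_1\le\dots\le b_n$. We have $b_n\ge(n-5/4)\sigma-O(1)$, so Lemma~\ref{lem:gap} gives
\[
b_{l+1}\ge(l-1/4)\sigma-O(\log W).
\]
Let $F$ be an $l$-dimensional horizontal subspace for a solvable system close to $\Lambda_W$. The same lemma gives $\tau_F(L)\le(l-1)\sigma+O(\log W)$. For large $W$ this is less than $b_{l+1}$, so $F$ has the same reduction modulo $p$ as the span of $v_1,\dots,v_l$.

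All horizontal flags of these nearby systems thus have the same reduction. By Gaussian elimination, they have the form $\varpi u\Psi_0$. Here $\Psi_0$ is the standard flag, $u$ is lower unitriangular with $|u|\le1$, and $\varpi$ is a permutation matrix depending only on $W$. Restrict to infinitely many $W$ with the same $\varpi$. Put
\[
g=g_1\,\mathrm{diag}(1,p^N,\dots,p^{(n-1)N})\,\varpi^{-1},
\]
where $g_1\in\GL_n(\Q_p)$ and $g_1\Psi_0=\Psi$. By fixing $N$ large, we make all the flags $g\varpi u\Psi_0$ as close to $\Psi$ as we wish.

The systems $\Lambda_W'=g\Lambda_Wg^{-1}$ tend to $0$. For large $W$, they satisfy $\tau_{\Lambda'_W}(s)\le\eta s+C_0\log s$. This follows from Lemma~\ref{lem:gap} for $s\le W/2$, and from Proposition~\ref{prop:hyp}(b) for $s\ge W/2$.

On $\Sigma_m$, where $\Lambda_W'$ has no pole, take flags adapted to $E$. At the other points of $\Sigma(m)$, take flags preserved by the residues of $\Lambda_W'$. They converge along a subsequence, and the limit is adapted to $E$ because $E$ has no pole there. Lemma~\ref{lem:schl} gives matrices $P\to Y_E$, and $\tilde E=P[\Lambda_W']$ has the required properties for large $W$.
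\end{proof}

\subsection{Passage to the limit}

Let $(\mu,\lambda)\in\Pi_n$. If $\lambda_n=0$, the zero system has these slopes, so assume $\lambda_n>0$.

We need an elementary fact. Let $b,x\in\R_{\ge0}^j$ be nondecreasing, with $b_1+\dots+b_l\le x_1+\dots+x_l$ for all $l$. Then some $a\le x$ lies in the convex hull of the permutations of $b$. Indeed, put $a_i=\min(x_i,c)$, with $c$ chosen so that $\sum a_i=\sum b_i$. The function $l\mapsto\sum_{i\le l}(a_i-b_i)$ is nonnegative as long as $x_l\le c$. After that it is concave, and it vanishes at $j$. So $b$ majorizes $a$, which is equivalent to the assertion by Rado's theorem \cite{Rad}. If $b$ and $x$ are rational, so is $a$.

Call each nonzero coordinate of $(\mu,\lambda)$ a \emph{target}. To each target we attach $j$, $\theta$ and $a\in C_j(\theta)$, where $a$ is indexed by $J=\{n-j+1,\dots,n\}$, such that
\begin{equation}\label{eq:target}
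a_i\le\mu_i\quad(i\in J),\qquad(\theta-r)_+\le\lambda_{j-r}\quad(0\le r<j).
\end{equation}
For the target $\lambda_j$, take this $j$ and $\theta=\lambda_j$. Then $a$ exists by \eqref{eq:new} and the fact above. For the target $\mu_i$, take $j=n$ and $\theta=a_i=\mu_i$. To find the other entries of $a$, apply the fact to $((\theta-n+1)_+,\dots,(\theta-1)_+)$ and to $\mu$ with its $i$-th entry removed. Its hypothesis holds by $\theta\le\lambda_n$ and \eqref{eq:new} for the index $n$. In both cases, the second part of \eqref{eq:target} follows from \eqref{eq:easy}.

Assign a target to each $k\ge2$ so that every target occurs infinitely often. Let $N_k=E_{W,L}$ be a system of rank $j$ given by Proposition~\ref{prop:hyp}, with poles in $\Sigma_{m_k}$. We choose it by one of the following rules, leaving $W$ to be fixed later.

\medskip\noindent\emph{Rule 1}, for boundary points. Use the data of the target, with $\eta=1/k$ and $L=kW$. In cases (i) and (iii) of the theorem, we can arrange that only finitely many $m_k$ occur.

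\medskip\noindent\emph{Rule 2}, for interior points. Let $x$ be the value of the target. Increase this coordinate slightly, and decrease all other nonzero coordinates slightly, staying in $\Pi_n$. Use the data of the perturbed point, with a fixed $\eta$ much smaller than the perturbation. Only finitely many $m_k$ occur. Let $\varphi$ be the function of Proposition~\ref{prop:hyp}(d) for $\log|y_i|_s$ if the target is $\mu_i$, and for $\tau_E(s)$ if it is $\lambda_j$. It grows at a rate greater than $x$. Take for $L$ the least multiple of $T$ above $W$ with $\varphi(L)\ge xL$. Then $\varphi(s)\le xs+O(1)$ for $s\le L$.

\medskip
Take $W$ so large that the error terms in Proposition~\ref{prop:hyp} and Lemma~\ref{lem:sub} are at most $s/k$ for $s\ge W/2$. By \eqref{eq:target}, either rule then gives the following, for any $s^*\ge L$ and $W/2\le s\le s^*$. Here $o(1)$ refers to $k\to\infty$, and $F$ is a horizontal subspace for a solvable system sufficiently close to $N_k$.
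\begin{enumerate}
\item[(H1)] $\log|y_i|_s\le(\mu_i+o(1))s$ for $i\in J$. If the target is $\mu_i$, equality holds for this $i$ at $s=L$.
\item[(H2)] $\tau_F(s)\le(\lambda_l+o(1))s$ if $\dim F=l\ge2$.
\item[(H3)] If the target is $\lambda_j$, then $\tau_{N_k}(L)=(\lambda_j+o(1))L$, while $\tau_F(L)\le(\lambda_j-c+o(1))L$ if $\dim F=j-1$. The constant $c>0$ is independent of $k$.
\end{enumerate}

We now construct admissible systems $G_k$, nested balls $\mathcal B_k\ni G_k$ in $\mathrm M_n(\Q_p[[X]]_0)$ with radii tending to $0$, and numbers $s_k\ge k\chi(Y_{G_k})$. Start with $G_1=0$, the unit ball, and $s_1=2$. For $k\ge2$, make the following choices in order.
\begin{enumerate}
\item Let $\delta'<1$ be given by Proposition~\ref{prop:glue} for $G_{k-1}$, the set $\Sigma(m_k)$ and the radius of $\mathcal B_{k-1}$.
\item Put $E_k=0\oplus N_k$, with $N_k$ acting on the coordinates in $J$. Fix $W>2s_{k-1}$ as above, with $|E_k|<\min(\delta',p^{-W/2})$. Then fix $s_k^*\ge\max(L,k\chi(Y_{E_k}))$.
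\item Let $\Psi$ be a flag whose $j$-th member is the coordinate subspace of $J$. Apply Lemma~\ref{lem:flag} to $E_k$ and $\Psi$, with $\eta=1/k$ and a small $\delta<\delta'$, to obtain $\tilde E_k$.
\item Let $G_k=P_k[f^*\tilde E_k]$ be given by Proposition~\ref{prop:glue}. Fix $s_k\ge\max(s_k^*,k\chi(Y_{G_k}))$, and then a small ball $\mathcal B_k\subset\mathcal B_{k-1}$ about $G_k$.
\end{enumerate}
For solvable $G\in\mathcal B_k$, write $G=P_k[f^*\hat G]$, so that $\hat G$ is close to $\tilde E_k$. By taking first $\delta$ and then $\mathcal B_k$ small enough, we ensure the following.
\begin{enumerate}
\item[(A)] The special and generic norms of $\hat G$ are those of $E_k$ for $s\le s_k^*$, and those of $\tilde E_k$ for $s\le s_k$.
\item[(B)] The $j$-th member of any horizontal flag of $\hat G$ is the graph of a small matrix over the coordinates in $J$. The system induced on it has the same generic norms as $N_k$ for $s\le s_k^*$, and (H2) and (H3) apply to it with $s^*=s_k^*$.
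\item[(C)] All horizontal flags of all solvable $G\in\mathcal B_k$ are within $1/k$ of each other.
\end{enumerate}
For (B), note that $Y_{E_k}$ preserves the coordinate subspace of $J$. For (C), note that $\chi(P_k)=\chi(Y_{G_{k-1}})$ is known before $\delta$ is chosen.

Put $G=\lim G_k$. This system is solvable and lies in every $\mathcal B_k$. The poles of $G_k$ lie in the set
\[
S^{(k)}=S_0\cup\bigcup_{l\le k}f^{-1}(\Sigma(m_l)),
\]
which is known before the induction starts. If only finitely many $m_k$ occur, all the $G_k$ lie in one finite-dimensional space of Fuchsian systems, so $G$ is Fuchsian. This covers (i), (ii) and (iii).

In general, put $D_k=\#S^{(k)}+k$, and require the radius of $\mathcal B_k$ to be at most $D_{k+1}^{-k}$. For $D_k\le d<D_{k+1}$, the entries of $G_k$ have degree at most $d$, and $|G-G_k|\le d^{-k}$. So $G$ is rapidly approximable.

It remains to calculate the slopes of $G$. Let $s_{k-1}\le s\le s_k$. Since $\chi(P_k)=o(s)$, we may replace $G$ by $\hat G$ at the cost of $o(s)$ in all logarithms of norms. Moreover,
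\begin{equation}\label{eq:quiet}
\tau_{\hat G}(s)=o(s)\qquad\text{unless }W/2\le s\le s_k^*.
\end{equation}
This follows from (A), using Lemma~\ref{lem:gap} for $s\le W/2$ and Lemma~\ref{lem:flag}(a) for $s\ge s_k^*$.

\subsection{Calculation of the special log-growth}

Let $v\in\Q_p^n$ be nonzero. Since $P_k(0)=1$ and $f(0)=0$, the solution $Y_Gv$ corresponds to $Y_{\hat G}v$ at every stage. We have $|Y_{\hat G}v|_s\le p^{\tau_{\hat G}(s)}|v|$, so by \eqref{eq:quiet} only the ranges $W/2\le s\le s_k^*$ matter. On these ranges, (A) and orthogonality give
\[
|Y_{\hat G}v|_s=\max\Bigl(\max_{i\notin J}|v_i|,\ \max_{i\in J}|v_i|\,|y_i|_s\Bigr).
\]
Each nonzero $\mu_i$ is the target infinitely often. By (H1), the order of $Y_Gv$ is therefore $\max\{\mu_i:v_i\ne0\}$. Hence the special slopes are $\mu_1,\dots,\mu_n$.

\subsection{Calculation of the generic log-growth}

The flag $Y_{G_k}(t)\Psi_0$ is horizontal for $G_k$. By (C), these flags converge to a flag $F_1\subset\dots\subset F_n$ of $\E^n$. It is horizontal for $G$, because $d/dt$ is continuous.

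We first show that $\tau_{F_l}(s)\le(\lambda_l+o(1))s$ for every $l$. For $l=1$, this holds because solutions in rank one are bounded. Let $l\ge2$. By \eqref{eq:quiet}, we may assume $W/2\le s\le s_k^*$. If $l\le j$, the bound follows from (B) and (H2). If $l>j$, then (A) and (H2) give
\[
\tau_{F_l}(s)\le\tau_{N_k}(s)+o(s)\le(\lambda_j+o(1))s\le(\lambda_l+o(1))s.
\]

Now suppose $\lambda_j>0$, and let $w\in F_j\setminus F_{j-1}$. Since $F_j=F_{j-1}\oplus\E w$, we have
\[
\tau_{F_j}(s)\le\max\bigl(\tau_{F_{j-1}}(s),\log\|w\|_s\bigr)+O(1).
\]
Take $s=L$ at the stages with target $\lambda_j$. By (B) and (H3), we get $\log\|w\|_L\ge(\lambda_j-o(1))L$. Thus every $w\in F_j\setminus F_{j-1}$ gives a solution of order exactly $\lambda_j$. When $\lambda_j=0$, this already follows from the upper bound. Hence the generic slopes are $\lambda_1,\dots,\lambda_n$, and Theorem~\ref{thm:main} is proved.\qed

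\end{document}
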